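\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\window}{\mathbf{W}_\rho}
\newcommand{\EEE}[1]{\mathbb{E}\left[\,#1\,\right]}
\newcommand{\PPP}[1]{\mathbb{P}\left(\,#1\,\right)}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\toinf}{\underset{\rho\to\infty}{\longrightarrow}}
\newcommand{\eqinf}{\underset{\rho\to\infty}{\sim}}

\begin{document}

\title{A short proof of two-point concentration for the maximal degree\\ in a Poisson-Delaunay graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

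\begin{abstract}
We consider the largest degree of a Poisson-Delaunay graph among the nodes lying in a cube of volume $\rho$. Bonnet and Chenavier proved that, in the plane, it takes with high probability one of two consecutive values, which are equivalent to $\frac12\log\rho/\log\log\rho$. We give a short and self-contained proof of their theorem. It rests on a single inequality, obtained by deleting one point of the process. The method also yields concentration on two values in every dimension, as they had conjectured.
\end{abstract}

\section{Introduction}

The Delaunay graph of a set of points joins two of them when their Voronoi cells share a facet. It is a basic object of computational and stochastic geometry, see \cite{OBSC}. Here the nodes form a stationary Poisson point process $\eta$ of intensity $1$ in $\RR^d$, $d\geq2$. Writing $d_\eta(x)$ for the degree of a node $x$ and $\window=\rho^{1/d}[0,1]^d$, we study
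\[\Delta_\rho=\max_{x\in\eta\cap\window}d_\eta(x)\]
as $\rho$ tends to infinity.

Bern, Eppstein and Yao \cite{BEY} found that the expected maximal degree has order $\log\rho/\log\log\rho$. Broutin, Devillers and Hemsley \cite{BDH} obtained a polylogarithmic bound which remains valid up to the boundary of a smooth convex planar domain. Bonnet and Chenavier then determined the planar behaviour much more precisely \cite[Theorem 1]{BC}. Our main purpose is to give a short proof of their result.

\begin{Th}[Bonnet and Chenavier]\label{Th:plane}
Let $d=2$. There are deterministic integers $I_\rho\in\NN$, $\rho>0$, for which
\begin{enumerate}[(i)]
\item $\PPP{\Delta_\rho\in\{I_\rho,I_\rho+1\}}\toinf1$;
\item $I_\rho\eqinf\frac12\cdot\frac{\log\rho}{\log\log\rho}$.
\end{enumerate}
\end{Th}

For independent discrete random variables with rapidly decaying tails, such a concentration goes back to Anderson \cite{And}. The proof in \cite{BC} has two substantial parts. The first is a recurrence inequality, with two-sided bounds, for the law of the typical degree. It is imported from \cite{BonnetPhD} and follows Bonnet, Calka and Reitzner \cite{BCR}, who combine an integral representation of this law (the Complementary Theorem) with the polytope approximation results of \cite{RSW}. The second part excludes clusters of five nodes of large degree, using the non-planarity of $K_{3,3}$ and $K_5$. Bonnet and Gordon \cite{BG} have since given a considerably simpler proof of Theorem \ref{Th:plane}, within a study of $\beta$-Delaunay graphs. Their approach still goes through estimates for the typical degree which come from a Complementary Theorem.

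We replace both parts by one elementary inequality (Proposition \ref{Prop:key}). Up to a truncation of the cells, it reads:
\begin{quote}
\emph{the intensity of the nodes of degree at least $k$ is at most $Ck^{-3}$ times the fraction of the plane covered by the Voronoi cells with at least $k-1$ sides.}
\end{quote}
Iterating it bounds the tail of the degree. It also makes clustering irrelevant: cells do not overlap, so no area is counted twice, however close the nodes of large degree may be. We need no integral representation, no approximation theorem, no estimate of cluster sizes and no mixing lemma. Apart from the duality between Delaunay graphs and Voronoi cells, the only result that we quote in the plane is the Mecke equation.

For $d\geq3$, concentration on $\lfloor (d+3)/2\rfloor+1$ values is proved in \cite{BC}, where it is conjectured that two values suffice. The number of values was lowered in \cite{BG}. With one more geometric argument, our method proves the conjecture. To our knowledge this result is new.

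\begin{Th}\label{Th:space}
Let $d\geq3$. There are deterministic integers $J_\rho\in\NN$, $\rho>0$, for which
\begin{enumerate}[(i)]
\item $\PPP{\Delta_\rho\in\{J_\rho,J_\rho+1\}}\toinf1$;
\item $J_\rho\eqinf\frac{d-1}2\cdot\frac{\log\rho}{\log\log\rho}$.
\end{enumerate}
\end{Th}

Several ideas below are borrowed. Viewing a cell with $k$ facets as a slightly cut cell with $k-1$ facets is the starting point of \cite{BCR}. Counting neighbors by deleting them in the Mecke equation is the usual way to prove identities of Efron type, see e.g.\ \cite[Proposition 2.1]{CDE}. Bounding the tail from below by placing points near a sphere is also standard, compare \cite{BEY,BCR}. Blocks of logarithmic volume are used in \cite{AB,Chen,BC}, and paying for their size with the fast decay of the tail already appears in the proof of \cite[Theorem 3]{BC}; see also \cite{BG}. Our contribution to the planar case is the inequality above, with its direct proof, and the use of covered area in place of a count of nodes.

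Section \ref{sec:prelim} introduces truncated cells and defines $I_\rho$. Three intermediate results are stated in Section \ref{sec:inter}. They are combined in Section \ref{sec:main} and proved in Section \ref{sec:tech}, which completes the proof of Theorem \ref{Th:plane}. Section \ref{sec:space} is needed only for Theorem \ref{Th:space}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\paragraph{General notation}
We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for the Lebesgue measure. The letters $c$ and $C$ stand for positive constants which depend on the dimension only and may change from line to line. We put $L=\log\rho$ and assume throughout that $\rho$ is large; for the other values of $\rho$, the integers $I_\rho$ and $J_\rho$ may be chosen arbitrarily.

\paragraph{Two standard facts}
Almost surely, the Voronoi cell
\[V_x=\{z:\|z-x\|\leq\|z-y\|\text{ for all }y\in\eta\}\]
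of each $x\in\eta$ is a polytope with exactly $d_\eta(x)$ facets \cite{OBSC}. The Mecke equation \cite[Chapter 4]{LP} states that, for every measurable $g\geq0$,
\begin{equation}\label{eq:mecke}
\mathbb{E}\Big[\sum_{y\in\eta}g(y,\eta\setminus\{y\})\Big]=\int_{\RR^d}\EEE{g(y,\eta)}\mathrm{d}y.
\end{equation}

\paragraph{Blocks}
From now until the end of Section \ref{sec:tech}, we take $d=2$. Let $N=\lfloor(\rho/L)^{1/2}\rfloor$ and $s=\rho^{1/2}/N$, so that $L\leq s^2\leq4L$. The squares $s(\mathbf{i}+[0,1]^2)$, $\mathbf{i}\in\ZZ^2$, are called \emph{blocks}. The window is a union of $N^2$ blocks.

\subsection{Truncated cells}

Let $S=[-2s,2s]^2$. For a locally finite set $\chi\subset\RR^2\setminus\{0\}$, the Voronoi cell of the origin truncated to $S$ is the convex polygon
\begin{equation}\label{eq:cell}
K(\chi)=S\cap\bigcap_{y\in\chi}H_y,\qquad\text{where }H_y=\{z:2\scal{z}{y}\leq\|y\|^2\}.
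\end{equation}
We call $y\in\chi$ a \emph{neighbor} if the bisector $\partial H_y$ meets $K(\chi)$ in a segment of positive length. This segment is then a side of $K(\chi)$, and distinct neighbors give distinct sides. Let $f(\chi)$ be the number of neighbors. When a point $y$ is deleted, the polygon can only grow, so all other neighbors remain neighbors:
\begin{equation}\label{eq:delete}
K(\chi\setminus\{y\})\supset K(\chi)\qquad\text{and}\qquad f(\chi\setminus\{y\})\geq f(\chi)-1.
\end{equation}

The truncated cell and the truncated degree of a node $x\in\eta$ are
\[K_x=x+K\big((\eta\setminus\{x\})-x\big)=V_x\cap(x+S)\qquad\text{and}\qquad f_x=f\big((\eta\setminus\{x\})-x\big).\]
We work with the two quantities
\[p_k=\PPP{f(\eta)\geq k}\qquad\text{and}\qquad a_k=\EEE{|K(\eta)|\,\ind{f(\eta)\geq k}},\]
which also depend on $\rho$ through $S$. By \eqref{eq:mecke} and stationarity, every Borel set $Q$ satisfies
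\begin{equation}\label{eq:palm}
\mathbb{E}\Big[\sum_{x\in\eta\cap Q}\ind{f_x\geq k}\Big]=|Q|\,p_k\qquad\text{and}\qquad
\mathbb{E}\Big[\sum_{x\in\eta\cap Q}|K_x|\,\ind{f_x\geq k}\Big]=|Q|\,a_k.
\end{equation}

\subsection{The integer $I_\rho$}

For fixed $\rho$, the sequence $(p_k)$ is non-increasing and tends to $0$. We may therefore define
\begin{equation}\label{eq:defI}
I_\rho=\min\{k\geq1:\rho\,p_{k+2}<1/L\}.
\end{equation}

\section{Intermediate results}\label{sec:inter}

The first result is the inequality announced in the introduction.

\begin{Prop}\label{Prop:key}
For every $k\geq28$, we have $p_k\leq Ck^{-3}a_{k-1}$.
\end{Prop}

Together with an explicit configuration, it determines $p_k$ on the logarithmic scale.

\begin{Le}\label{Le:tail}
Let $\gamma>0$ and let $k=k(\rho)$ be integers with $k\sim\gamma L/\log L$. Then $p_k=\rho^{-2\gamma+o(1)}$.
\end{Le}

The last lemma shows that the truncation is harmless and that covered area forces a large degree to appear in the window.

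\begin{Le}\label{Le:window}
\begin{enumerate}[(i)]
\item With probability $1-O(1/L)$, we have $f_x=d_\eta(x)$ for all $x\in\eta\cap\window$.
\item For every $k\geq1$, we have $\PPP{f_x<k\text{ for all }x\in\eta\cap\window}\leq\exp(-c\,\rho\,a_k/L)$.
\end{enumerate}
\end{Le}

\section{Proof of Theorem \ref{Th:plane}}\label{sec:main}

Let $k=\lfloor\gamma L/\log L\rfloor$. By Lemma \ref{Le:tail}, $\rho\,p_{k+2}=\rho^{1-2\gamma+o(1)}$. Hence, for large $\rho$, we have $I_\rho>k$ if $\gamma<\frac12$ and $I_\rho\leq k$ if $\gamma>\frac12$. This proves (ii).

By Lemma \ref{Le:window} (i), it suffices to prove (i) for the maximum of the truncated degrees. Equations \eqref{eq:palm} and \eqref{eq:defI} give
\[\PPP{f_x\geq I_\rho+2\text{ for some }x\in\eta\cap\window}\leq\rho\,p_{I_\rho+2}<1/L\toinf0.\]
On the other hand, $\rho\,p_{I_\rho+1}\geq1/L$ by the minimality of $I_\rho$. Proposition \ref{Prop:key} and (ii) then yield
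\[\frac{\rho\,a_{I_\rho}}{L}\geq c\,\frac{I_\rho^3\,\rho\,p_{I_\rho+1}}{L}\geq c\,\frac{I_\rho^3}{L^2}\toinf\infty.\]
By Lemma \ref{Le:window} (ii), with probability tending to $1$ some $x\in\eta\cap\window$ has $f_x\geq I_\rho$. \qed

\section{Proofs of the intermediate results}\label{sec:tech}

\subsection{Proof of Proposition \ref{Prop:key}}

For a convex polygon $K$ containing the origin in its interior and for $\lambda>0$, let
\[T(K,\lambda)=\Big\{y\neq0:\ 0\leq\max_{z\in K}\big(2\scal{z}{y}-\|y\|^2\big)\leq\lambda\Big\}.\]
This is the set of points whose bisector meets $K$ but cuts off very little of it.

\paragraph{Step 1. The set $T(K,\lambda)$ has area at most $8\pi\lambda$.}
Fix a unit vector $u$ and put $b=2\max_{z\in K}\scal{z}{u}$. For $t>0$, the point $tu$ belongs to $T(K,\lambda)$ if and only if $0\leq t(b-t)\leq\lambda$. This forces $t\leq b$ and $\min(t,b-t)\leq2\lambda/b$. The integral of $t\,\mathrm{d}t$ over these values is thus at most $b\cdot4\lambda/b=4\lambda$. Integrating over $u$ proves the claim.

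\paragraph{Step 2. Many neighbors cut off very little.}
Assume that $f(\chi)\geq k$ and let $K=K(\chi)$. For a side $e$ of $K$, let $v_e$ be the area of the triangle spanned by $e$ and the origin, and let $\theta_e$ be the sum of the exterior angles of $K$ at the two ends of $e$. Since
\[\sum_e\Big(\frac{v_e}{|K|}+\theta_e\Big)=1+4\pi<14,\]
fewer than $k/2$ terms of this sum exceed $28/k$. So there are at least $k/2$ neighbors $y$ whose side $e$ satisfies
\[v_e\leq28|K|/k\qquad\text{and}\qquad\theta_e\leq28/k\leq1.\]

Take such a neighbor, let $\ell$ be the length of $e$, and let $K'=K(\chi\setminus\{y\})$. The two sides adjacent to $e$ come from $S$ or from points other than $y$, so $K'$ stays on the inner side of the two lines which carry them. Hence $K'\setminus H_y$ lies in the triangle enclosed by $e$ and these two lines. Its base angles $\alpha,\alpha'$ add up to $\theta_e\leq1$, so its height is $\ell\sin\alpha\sin\alpha'/\sin\theta_e\leq\ell\theta_e$. Now $2\scal{z}{y}-\|y\|^2$ is $2\|y\|$ times the signed distance from $z$ to $\partial H_y$, and $v_e=\ell\|y\|/4$. With $c_0=8\cdot28^2$, we get
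\[0\leq\max_{z\in K'}\big(2\scal{z}{y}-\|y\|^2\big)\leq2\|y\|\,\ell\,\theta_e=8v_e\theta_e\leq c_0k^{-2}|K|\leq c_0k^{-2}|K'|.\]
In other words $y\in T_k(\chi\setminus\{y\})$, where $T_k(\chi)=T\big(K(\chi),c_0k^{-2}|K(\chi)|\big)$.

\paragraph{Step 3. Deleting a neighbor.}
By Step 2 and \eqref{eq:delete},
\begin{equation}\label{eq:count}
\frac k2\,\ind{f(\eta)\geq k}\leq\sum_{y\in\eta}\ind{f(\eta\setminus\{y\})\geq k-1}\,\ind{y\in T_k(\eta\setminus\{y\})}.
\end{equation}
Taking expectations, and using \eqref{eq:mecke} and Step 1, we obtain
\[\frac k2\,p_k\leq\EEE{\ind{f(\eta)\geq k-1}\,|T_k(\eta)|}\leq8\pi c_0\,k^{-2}a_{k-1}.\]
This is the desired inequality. \qed

\subsection{Proof of Lemma \ref{Le:tail}}

Note that $k\log k\sim k\log L\sim\gamma L$. Since $|S|\leq64L$, Proposition \ref{Prop:key} gives $p_j\leq CLj^{-3}p_{j-1}$ for $j\geq28$. Therefore
\[\log p_k\leq\sum_{j=28}^k\log(CLj^{-3})=k\log L-3k\log k+o(L)=-(2\gamma+o(1))L.\]

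For the lower bound, cut the annulus $\{\sqrt k\cos(\pi/k)<\|y\|<\sqrt k\}$ into $2k$ congruent sectors and keep every second one. Each sector has area $\frac\pi2\sin^2(\pi/k)\geq k^{-2}$. With probability at least $e^{-\pi k}k^{-2k}$, each of the $k$ kept sectors contains exactly one point of $\eta$, and the disk of radius $\sqrt k$ about the origin contains no further point.

On this event, let $y$ be one of the $k$ points. Every other $y'\in\eta$ satisfies $\scal{y}{y'}<\|y'\|^2$. This is clear if $y'$ is outside the disk, and otherwise $\scal{y}{y'}\leq\sqrt k\cos(\pi/k)\|y'\|<\|y'\|^2$. So the point $y/2\in\partial H_y$ is interior to every other $H_{y'}$. It is also interior to $S$, because $k\leq L\leq s^2$. Hence $y$ is a neighbor, and
\[p_k\geq e^{-\pi k}k^{-2k}=\rho^{-2\gamma+o(1)}.\]
The two bounds match. \qed

\subsection{Proof of Lemma \ref{Le:window}}

\textit{Proof of (i).} The set $\window+S$ is a union of $(N+4)^2=O(\rho/L)$ blocks, each of which is empty with probability $e^{-s^2}\leq1/\rho$. So with probability $1-O(1/L)$ none of them is empty. In that case, let $x\in\eta\cap\window$. Every $z$ on the boundary of $x+S$ is within distance $\sqrt2s<\|z-x\|$ of a node, hence $z\notin V_x$. By convexity, $V_x$ lies in the interior of $x+S$. Thus $K_x=V_x$ and $f_x=d_\eta(x)$.

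\medskip\noindent
\textit{Proof of (ii).} For a block $Q$, let $A_Q$ be the event that $f_x\geq k$ for some $x\in\eta\cap Q$. The cells $K_x$, $x\in\eta\cap Q$, have disjoint interiors and lie in the square $Q+S$ of area $25s^2$. Hence
\[\sum_{x\in\eta\cap Q}|K_x|\,\ind{f_x\geq k}\leq25s^2\,\mathbf{1}_{A_Q},\]
and \eqref{eq:palm} gives $\PPP{A_Q}\geq a_k/25$.

If $\|y\|\geq6s$, then $S$ lies in the interior of $H_y$. So $A_Q$ is determined by the nodes at distance less than $6s$ from $Q$. Consider the blocks of $\window$ whose two indices are multiples of $13$. Their mutual distances are at least $12s$, so the corresponding events $A_Q$ are independent. There are at least $N^2/169\geq c\rho/L$ such blocks, and the probability that none of these events occurs is at most $\exp(-c\rho\,a_k/L)$. \qed

\medskip
The proof of Theorem \ref{Th:plane} is now complete.

\section{The case $d\geq3$}\label{sec:space}

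We again show that the cells with many facets cover enough volume. The reason is now that a cell of small volume is flat, and that a flat cell is much less likely to have many facets.

\subsection{Notation}

Let $\beta=2/(d-1)\leq1$, $N=\lfloor(\rho/L)^{1/d}\rfloor$, $s=\rho^{1/d}/N$ and $r=ds$. Blocks are now cubes of side $s$, and $L\leq s^d\leq 2^dL$. Let $B$ be the closed ball of radius $r$ about the origin. For a convex body $S\subset B$ containing the origin in its interior, define $K_S(\chi)$ by \eqref{eq:cell}. A neighbor is a point $y\in\chi$ such that $\partial H_y\cap K_S(\chi)$ has dimension $d-1$. We write $f_S(\chi)$ for the number of neighbors and $p_k(S)=\PPP{f_S(\eta)\geq k}$. The symbols $K$, $f$, $K_x$, $f_x$, $p_k$ and $a_k$ refer to the choice $S=B$.

Equations \eqref{eq:delete} and \eqref{eq:palm} still hold, and so does Lemma \ref{Le:window}, with the same proof. For (i), the set $\window+B$ meets $O(\rho/L)$ blocks, each of diameter $\sqrt d\,s<r$. For (ii), we have $|Q+B|\leq(2d+1)^ds^d$, the event $A_Q$ is determined by the nodes within distance $2r$ of $Q$, and we use indices which are multiples of $4d+2$.

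\subsection{A recurrence inequality for flat cells}

\begin{Prop}\label{Prop:flat}
Let $0<\tau\leq1$, let $e$ be a unit vector and let $S=\{z\in B:|\scal{z}{e}|\leq\tau^3r\}$. For every $k\geq C\tau^{1-d}$, we have
\[p_k(S)\leq C\,L\,\tau^\beta\,k^{-1-\beta}\,p_{k-1}(S).\]
\end{Prop}

The proof adapts the net argument of Dudley \cite{Dud}. That thin bodies are easier to approximate by polytopes is known in sharper forms, see \cite{BonnetEl,AM}; we prove the little that we need.

\begin{proof}
Let $A$ be the symmetric linear map which multiplies $e$ by $\tau^{-2}$ and fixes $e^\perp$. Every $v\in AS$ satisfies $\|v\|\leq2r$ and $|\scal{v}{e}|\leq\tau r$. Let $\Sigma$ be the sphere of radius $3r$ about the origin, and let $\Sigma_0=\{w\in\Sigma:|\scal{w}{e}|\leq2\tau r\}$. Put $\varepsilon=C_1k^{-1/(d-1)}$ for a large constant $C_1$. We may assume that $k\geq C_1^{d-1}\tau^{1-d}$, which means $\varepsilon\leq\tau$.

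Let $M$ be the union of a maximal $\varepsilon r$-separated subset of $\Sigma$ and a maximal $\tau^{\beta/2}\varepsilon r$-separated subset of $\Sigma_0$. The $\tau r$-neighborhood of $\Sigma_0$ in $\Sigma$ has area at most $C\tau r^{d-1}$, and $(\tau^{\beta/2})^{d-1}=\tau$. Comparing areas shows that $M$ has at most $C\varepsilon^{1-d}$ points. We choose $C_1$ so that this is at most $k/(2d)$.

Assume that $f_S(\chi)\geq k$ and let $K=K_S(\chi)$. For $w\in M$, let $U_w$ be the open ball with center $w$ and radius $\mathrm{dist}(w,AK)$. The finitely many convex sets $U_w$, $AS$ and $AH_y$ (for $y\in\chi$ with $\|y\|\leq2r$) have no common point. By Helly's theorem, some subfamily of at most $d+1$ of them has no common point. It includes $U_w$, since all the other sets contain the origin. Mark the at most $d$ points $y$ which occur in it. After doing so for every $w\in M$, at least $k/2$ neighbors are unmarked.

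Let $y$ be an unmarked neighbor, $u=y/\|y\|$ and $K'=K_S(\chi\setminus\{y\})$. The set $AK'$ misses every $U_w$. Hence, for each $w\in M$, the point of $AK'$ nearest to $w$ belongs to $AK$. Let $z\in K'$ maximize $\scal{z}{u}$, and choose $t>0$ such that $w=Az+tA^{-1}u$ lies on $\Sigma$. Let $w'$ be a point of $M$ closest to $w$, and let $Az'$ be the point of $AK'$ nearest to $w'$, so that $z'\in K$. With $b=Az-Az'$, we have $\scal{b}{w'-Az'}\leq0$, and therefore
\[t\,\scal{z-z'}{u}=\scal{b}{w-Az}\leq\scal{b}{w-w'}-\|b\|^2\leq\tfrac14\|w-w'\|^2.\]
Note that $t=\|A(w-Az)\|$. If $w\in\Sigma_0$, then $t\geq r$ and $\|w-w'\|\leq\tau^{\beta/2}\varepsilon r$. If $w\notin\Sigma_0$, then $t\geq\tau^{-2}(2\tau r-\tau r)=r/\tau$ and $\|w-w'\|\leq\varepsilon r$. Since $\tau\leq\tau^\beta$, in both cases $\scal{z-z'}{u}\leq\frac14\tau^\beta\varepsilon^2r$. As $z'\in H_y$ and $\partial H_y$ meets $K'$, this gives
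\[0\leq2\max_{v\in K'}\scal{v}{u}-\|y\|\leq\tfrac12\tau^\beta\varepsilon^2r.\]
Given $K'\subset B$, the points $y$ which satisfy these inequalities form a set of volume at most $Cr^d\tau^\beta\varepsilon^2\leq CL\tau^\beta k^{-\beta}$, as one sees in polar coordinates. Inequality \eqref{eq:count} holds for $f_S$ with this set in the role of $T_k$, and \eqref{eq:mecke} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Th:space}}

\paragraph{Tail estimates}
Let $k\sim\gamma L/\log L$ and $\tau=L^{-\alpha}$, where $0\leq\alpha\leq1/(3d^2)$ is fixed. We iterate Proposition \ref{Prop:flat} from $k$ down to $\lceil C\tau^{1-d}\rceil=O(L^{1/3})$. Uniformly in $e$, this gives
\begin{equation}\label{eq:flat}
\log p_k(S)\leq(1-\alpha\beta)k\log L-(1+\beta)k\log k+o(L)=-\big((1+\alpha)\beta\gamma+o(1)\big)L.
\end{equation}
For $\alpha=0$ we have $S=B$, so $p_k\leq\rho^{-\beta\gamma+o(1)}$.

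For the converse, let $\phi=ck^{-1/(d-1)}$ with $c$ small enough that the unit sphere contains $k$ caps of angular radius $\phi$ at mutual angular distances at least $\phi$. The cones over these caps meet the shell $\{k^{1/d}\cos\phi<\|y\|<k^{1/d}\}$ in $k$ sectors, each of volume at least $ck\phi^{d+1}\geq ck^{-\beta}$. If each sector contains exactly one point of $\eta$ and the ball of radius $k^{1/d}$ contains no other, then these $k$ points are neighbors, exactly as in the proof of Lemma \ref{Le:tail}. Thus $p_k\geq c^kk^{-\beta k}$, and altogether $p_k=\rho^{-\beta\gamma+o(1)}$.

Define
\[J=J_\rho=\min\{k\geq1:\rho\,p_{k+1}<L^{\beta/2}\}.\]
As in Section \ref{sec:main}, we get $J\sim L/(\beta\log L)$, which is (ii). In particular $\rho\,p_J\geq L^{\beta/2}$. By Lemma \ref{Le:window} (i), it remains to prove (i) for the truncated degrees.

\paragraph{Upper bound}
By \eqref{eq:palm} and Proposition \ref{Prop:flat} with $\tau=1$, the probability that some $x\in\eta\cap\window$ has $f_x\geq J+2$ is at most
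\[\rho\,p_{J+2}\leq CLJ^{-1-\beta}L^{\beta/2}\toinf0.\]

\paragraph{Lower bound}
Take $\alpha=1/(3d^2)$ and $\delta=\tau^3=L^{-1/d^2}$. Suppose that $|K(\eta)|<(\delta r/2)^d/d!$. Then $K(\eta)$ lies within distance $\delta r/2$ of some hyperplane through the origin. Indeed, otherwise we could choose $d$ points of $K(\eta)$ in turn, each farther than $\delta r/2$ from the linear span of the previous ones, and with the origin they would span a simplex of volume greater than $(\delta r/2)^d/d!$.

Fix a $\delta/2$-net of the unit sphere with at most $C\delta^{1-d}$ points. For some $e$ in this net, $K(\eta)$ is contained in the body $S$ of Proposition \ref{Prop:flat}, and then $K_S(\eta)=K(\eta)$ and $f_S(\eta)=f(\eta)$. By \eqref{eq:flat} with $\beta\gamma=1$,
\[\PPP{f(\eta)\geq J,\ |K(\eta)|<(\delta r/2)^d/d!}\leq C\delta^{1-d}\rho^{-1-\alpha+o(1)}=o(p_J).\]
Consequently $a_J\geq c\,\delta^dL\,p_J$, and
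\[\frac{\rho\,a_J}{L}\geq c\,\delta^dL^{\beta/2}=c\,L^{\frac1{d-1}-\frac1d}\toinf\infty.\]
By Lemma \ref{Le:window} (ii), with probability tending to $1$ some $x\in\eta\cap\window$ has $f_x\geq J$. \qed

\begin{thebibliography}{99}

\bibitem{And} C.~W. Anderson. Extreme value theory for a class of discrete distributions with applications to some stochastic processes. \emph{J. Appl. Probab.} 7 (1970), 99--113.

\bibitem{AM} S.~Arya and D.~M. Mount. Optimal volume-sensitive bounds for polytope approximation. arXiv:2303.09586, 2023.

\bibitem{AB} F.~Avram and D.~Bertsimas. On central limit theorems in geometrical probability. \emph{Ann. Appl. Probab.} 3 (1993), 1033--1046.

\bibitem{BEY} M.~Bern, D.~Eppstein and F.~Yao. The expected extremes in a Delaunay triangulation. \emph{Internat. J. Comput. Geom. Appl.} 1 (1991), 79--91.

\bibitem{BonnetPhD} G.~Bonnet. \emph{Poisson hyperplane tessellation: asymptotic probabilities of the zero and typical cells}. PhD thesis, Universit\"at Osnabr\"uck, 2016.

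\bibitem{BonnetEl} G.~Bonnet. Polytopal approximation of elongated convex bodies. arXiv:1612.04706, 2016.

\bibitem{BCR} G.~Bonnet, P.~Calka and M.~Reitzner. Cells with many facets in a Poisson hyperplane tessellation. \emph{Adv. Math.} 324 (2018), 203--240.

\bibitem{BC} G.~Bonnet and N.~Chenavier. The maximal degree in a Poisson-Delaunay graph. \emph{Bernoulli} 26 (2020), 948--979. arXiv:1804.01416.

\bibitem{BG} G.~Bonnet and J.~Gordon. Degrees in the $\beta$- and $\beta'$-Delaunay graphs. arXiv:2503.24024, 2025.

\bibitem{BDH} N.~Broutin, O.~Devillers and R.~Hemsley. Efficiently navigating a random Delaunay triangulation. arXiv:1402.6148, 2014.

\bibitem{CDE} P.~Calka, Y.~Demichel and N.~Enriquez. The Poisson-Voronoi cell around an isolated nucleus. arXiv:1612.03029, 2016.

\bibitem{Chen} N.~Chenavier. A general study of extremes of stationary tessellations with applications. arXiv:1310.5675, 2013.

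\bibitem{Dud} R.~M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory} 10 (1974), 227--236.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{OBSC} A.~Okabe, B.~Boots, K.~Sugihara and S.~N. Chiu. \emph{Spatial Tessellations: Concepts and Applications of Voronoi Diagrams}, second edition. Wiley, 2000.

\bibitem{RSW} S.~Reisner, C.~Sch\"utt and E.~Werner. Dropping a vertex or a facet from a convex polytope. \emph{Forum Math.} 13 (2001), 359--378.

\end{thebibliography}

\end{document}
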